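# Diffraction and multiphonon scattering of He atoms from a Xe monolayer on graphite (0001): Exact bounds that include all multiple scattering processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We return to the analysis of He atom scattering from Xe adsorbed on graphite by Šiber and Gumhalter [Surf. Sci. 529 (2003) L269], in which multiple scattering and multiphonon excitation were treated in separate calculations. We derive inequalities that include both to all orders, for any corrugation and any harmonic phonon spectrum. For a repulsive wall coupled to the vertical vibrations of a lattice at zero temperature, the classical Baule formula is shown to be an exact and optimal upper bound on the quantum mean energy loss. Optimal bounds also follow for the mean phonon number, the angular spread of the scattered atoms and the sensitivity of the intensities to the wall profile. For potentials with an attractive well we bound the number of phonons emitted in a given time.

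---

Šiber and Gumhalter [1] (SG in what follows) analysed He atom scattering (HAS) from the commensurate Xe monolayer on graphite (Gr) in order to test the hard-wall eikonal treatment of Khokonov et al. [2]. Their coupled channel (CC) calculation for a static target showed that multiple scattering and the potential well strongly affect the diffraction intensities. A separate calculation in the exponentiated Born approximation (EBA) [3] showed that several phonons are exchanged per collision. Both effects are therefore strong, and the two calculations leave open how much one can modify the other. Here we derive exact limits for the coupled problem. They hold for whole classes of potentials and require no truncation of either the diffraction channels or the phonon states.

The intensities in question were measured by Bracco et al. [4] at normal incidence and at the energy $E=63.8$ meV. The elastic peaks carry 11.2% of the incident beam. From this SG inferred a Debye-Waller exponent of about 2.2, while their EBA value was 2.6. The dominant coupling is to the vertically polarised, nearly dispersionless S-mode of energy 3.2 meV [5], and the well depth is 7.4 meV [1,6].

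Later treatments of the coupled problem have been mainly numerical. The restricted Fock space CC method of Ref. [7] retains two phonons and was applied to an uncorrugated layer. The wave packet calculations of Ref. [8] include diffraction and retain one phonon. Recent work on fast He atoms transmitted through graphene shows that a perturbative Debye-Waller correction can fail at strong coupling [9].

The available exact results are more restricted. Lipkin's sum rule [10] fixes the mean energy transfer for a single sudden impulse, and the theory of Flatté and Kohn [11] concerns one-phonon amplitudes at long wavelengths. The Baule formula [12] and Weare's criterion [13] are used as estimates. In particular, Ref. [14] found that the EBA energy transfer is close to the Baule value in impulsive collisions. To our knowledge, neither estimate has been established as a bound for the quantum problem with multiple scattering.

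We describe a projectile of mass $m$, position $\mathbf r=(\mathbf R,z)$ and momentum $\hbar(\mathbf K,k_z)$ by the Hamiltonian

$$
H=\frac{\hbar^2(K^2+k_z^2)}{2m}+\sum_\lambda\hbar\omega_\lambda a_\lambda^\dagger a_\lambda+V(\mathbf r,\{\mathbf u_l\}),\qquad
\mathbf u_l=\sum_\lambda\mathbf u_{l\lambda}(a_\lambda+a_\lambda^\dagger).
\tag{1}
$$

Here $\mathbf u_{l\lambda}=(\hbar/2M_l\omega_\lambda)^{1/2}\mathbf e_{l\lambda}$, where the $\mathbf e_{l\lambda}$ are the real orthonormal eigenvectors of an arbitrary positive dynamical matrix. Dispersion and hybridisation with substrate modes are thus allowed. The potential is smooth and impenetrable, vanishes as $z\to\infty$, and is not expanded in the displacements. We use a periodic supercell with finitely many modes, whose size will not enter the bounds. As usual, the scattering matrix $S$ is assumed to exist and to be unitary.

Let $F=-\partial V/\partial z$ be the normal force on the projectile and $\mathbf f_l=-\partial V/\partial\mathbf u_l$ the force on atom $l$. We assume that there are constants $\gamma$, $f_{\rm att}$ and $D$ such that, in all configurations,

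$$
\sum_l|\mathbf f_l|\le\gamma F+(1+\gamma)f_{\rm att},\qquad V\ge-D.
\tag{2}
$$

For a sum of pair potentials and a static substrate attraction, $f_{\rm att}$ is an upper limit on the summed magnitudes of the attractive forces. If the repulsive pair forces on the projectile lie within an angle $\beta$ of the outward normal, then $\gamma=1/\cos\beta$. Indeed, the repulsive terms contribute at most $\gamma(F+f_{\rm att})$ to the sum, and the attractive ones at most $f_{\rm att}$. If only the vertical displacements are coupled, as in the usual description of the S-mode, only vertical components count and $\gamma=1$. Pair sums are understood to be continued into the inaccessible region behind the wall so that (2) remains true.

We call the potential *repulsive* if $f_{\rm att}=D=0$. An example with $\gamma=1$ is $V=v(z-\zeta)$, with $v$ decreasing and any profile $\zeta(\mathbf R,\{u_{lz}\})$ for which the $\partial\zeta/\partial u_{lz}$ are nonnegative and add up to one. The steepness of $v$ will not appear below, so the hard corrugated wall is included as a limit.

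All our results follow from one estimate. Write $x=(\mathbf r,\{\mathbf u_l\})$, and let the functions $A_s(x,t)$ obey $\sum_s|A_s|^2\le g(x)^2$ with $g\ge0$. For a time interval $I$, form from the corresponding Heisenberg operators the integrals $X_s=\hbar^{-1}\int_IA_s\,dt$ and $J_g=\hbar^{-1}\int_Ig\,dt$. Then, for any states $\Psi$ and $\Phi_s$,

$$
\Big|\sum_s\langle\Phi_s|X_s|\Psi\rangle\Big|^2\le\langle\Psi|J_g|\Psi\rangle\sum_s\langle\Phi_s|J_g|\Phi_s\rangle .
\tag{3}
$$

To prove this, express the matrix elements through the exact time dependent wave functions. The Schwarz inequality in $s$ gives

$$
\Big|\int_I dt\!\int dx\sum_s\Phi_s^*A_s\Psi\Big|\le\int_I dt\!\int dx\;g\,|\Psi|\Big(\sum_s|\Phi_s|^2\Big)^{1/2}.
$$

A second Schwarz inequality, with the measure $g\,dx\,dt$, gives (3).

For $g=F$ the right hand side of (3) can be bounded without solving the scattering problem. By Ehrenfest's theorem, for $I=(t_1,t_2)$,

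$$
J_F=k_z(t_2)-k_z(t_1).
\tag{4}
$$

Moreover, the kinetic energy does not exceed $H+D$. Any state containing only energies up to $E'$ therefore satisfies, at all times,

$$
|\langle\Phi|k_z(t)|\Phi\rangle|\le\hbar^{-1}\sqrt{2m(E'+D)}\;\|\Phi\|^2 .
\tag{5}
$$

The use of a force of definite sign to control time integrals is the positive commutator method of Putnam, Kato and Lavine [15]. Its stationary counterpart is the Rellich identity of grating theory [16]. What we add is its application to the outgoing phonon amplitudes, with states $\Phi_s$ chosen to give the best possible constants.

The Heisenberg equation for $a_\lambda$ shows that the change of $e^{i\omega_\lambda t}a_\lambda(t)$ over $I$ is exactly

$$
X_\lambda(I)=\frac i\hbar\int_Ie^{i\omega_\lambda t}\sum_l\mathbf u_{l\lambda}\cdot\mathbf f_l(t)\,dt .
\tag{6}
$$

For arbitrary weights $h_\lambda\ge0$ define

$$
\sigma_h^2=\max_{l,\mathbf n}\sum_\lambda h_\lambda(\mathbf n\cdot\mathbf u_{l\lambda})^2,
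$$

where $l$ runs over the coupled atoms and $\mathbf n$ over the unit vectors along which $\mathbf f_l$ can act. For $h_\lambda=1$ this is the zero-point mean square displacement, which we denote by $\sigma^2$. For $h_\lambda=\hbar\omega_\lambda$, completeness of the eigenvectors gives $\sigma_h^2=\hbar^2/2M$, where $M$ is the smallest mass of a coupled atom. By the triangle inequality,

$$
\Big[\sum_\lambda h_\lambda\Big(\sum_l\mathbf u_{l\lambda}\cdot\mathbf f_l\Big)^2\Big]^{1/2}\le\sigma_h\sum_l|\mathbf f_l| .
$$

Writing $J$ for $J_g$ with $g=\sum_l|\mathbf f_l|$, we thus obtain from (3)

$$
\Big|\sum_\lambda\sqrt{h_\lambda}\,\langle\Phi_\lambda|X_\lambda|\Psi\rangle\Big|^2\le\sigma_h^2\,\langle\Psi|J|\Psi\rangle\sum_\lambda\langle\Phi_\lambda|J|\Phi_\lambda\rangle .
\tag{7}
$$

We first consider a repulsive potential and a lattice initially in its ground state. The incoming state $\psi$ has lateral wave vector $\mathbf K_i$ and energies in a narrow interval just below $E=\hbar^2k^2/2m$, whose width is finally sent to zero. Let $k_{iz}>0$ be the magnitude of the incident normal wave vector, and let $\Psi$ be the exact state that evolves from $\psi$. Plain brackets denote averages in the outgoing state $S\psi$, over the final wave vector $\mathbf k_f=(\mathbf K_f,k_{fz})$ and the phonon numbers $n_\lambda$. We take $E>\hbar\omega_{\min}$, since otherwise no phonon is emitted, and put $k'=[2m(E-\hbar\omega_{\min})]^{1/2}/\hbar$.

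Our central result is that, *for every repulsive potential, every choice of weights and every $q\ge k'$,*

$$
B\equiv\Big\langle\frac{\sum_\lambda h_\lambda n_\lambda}{q+k_{fz}}\Big\rangle\le\gamma^2\sigma_h^2\,\big(k_{iz}+\langle k_{fz}\rangle\big).
\tag{8}
$$

For the proof, let $I$ be the whole time axis. No phonons are present initially, so $X_\lambda\Psi$ is the exact state with the outgoing asymptote $a_\lambda S\psi$. Choose for $\Phi_\lambda$ the exact state with the outgoing asymptote

$$
\phi_\lambda=\sqrt{h_\lambda}\,(q+k_z)^{-1}a_\lambda S\psi .
$$

This is well defined because $k_z>0$ on outgoing states. The left hand side of (7) is then $B^2$.

The state $\Phi_\lambda$ contains only energies up to $E-\hbar\omega_\lambda$. By (5), the expectation value of $-k_z(t_1)$ in this state is at most $q\|\Phi_\lambda\|^2$. Equations (2) and (4) therefore give

$$
\sum_\lambda\langle\Phi_\lambda|J|\Phi_\lambda\rangle\le\gamma\sum_\lambda\langle\phi_\lambda|q+k_z|\phi_\lambda\rangle=\gamma B,
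\qquad
\langle\Psi|J|\Psi\rangle\le\gamma\big(k_{iz}+\langle k_{fz}\rangle\big).
$$

Energy conservation makes $B$ finite. Substituting into (7) and cancelling one factor of $B$ proves (8).

With $h_\lambda=1$ and $q=k'$, Eq. (8) bounds the mean phonon number $\bar n=\sum_\lambda\langle n_\lambda\rangle$. Since $k_{fz}\le k'$ whenever a phonon has been emitted,

$$
\bar n\le2\gamma^2\sigma^2k'\big(k_{iz}+\langle k_{fz}\rangle\big)\le4\gamma^2kk'\sigma^2 .
\tag{9}
$$

The probability of emitting $j$ or more phonons is at most $\bar n/j$. Smallness of the right hand side of (9) is thus a rigorous sufficient condition for weak inelasticity. It replaces Weare's criterion for a cold repulsive surface and does not assume Poisson statistics.

With $h_\lambda=\hbar\omega_\lambda$, the numerator in (8) is the energy loss $\Delta E=\hbar^2(k^2-k_f^2)/2m$. Taking $q=k$ and defining $\mu=\gamma^2m/M$, we find

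$$
\Big\langle\frac{k^2-k_f^2}{k+k_{fz}}\Big\rangle\le\mu\big(k_{iz}+\langle k_{fz}\rangle\big).
\tag{10}
$$

Because $k_{fz}\le k_f\le k$ and $k_{iz}\le k$, this implies $k-\langle k_f\rangle\le\mu(k+\langle k_f\rangle)$, that is, $\langle k_f\rangle\ge k(1-\mu)/(1+\mu)$. For $\mu\le1$ we may square this and use $\langle k_f^2\rangle\ge\langle k_f\rangle^2$, with the result

$$
\langle\Delta E\rangle\le\frac{4\mu}{(1+\mu)^2}\,E .
\tag{11}
$$

For $\gamma=1$ the right hand side is the Baule formula, including its recoil denominator. Hence *no combination of corrugation, multiple scattering, interference and multiphonon excitation allows a repulsive wall to transfer more energy, on average, to vertical vibrations than one classical head-on collision with a free atom.* The phonon frequencies have dropped out. The bound is therefore the same for the flat S-mode of Ref. [1] and for the dispersive one of Ref. [2].

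Neither (9) nor (11) can be improved for $\gamma=1$. Consider normal incidence on a flat hard wall carried by one oscillator. For $m/M\to0$ its excitation probability is the Jackson-Mott value $4kk'\sigma^2$ [17], which saturates (9) at every frequency. For $\omega\to0$ at fixed $m/M<1/3$, the projectile makes a single head-on collision with a free mass at rest, which saturates (11).

The same method constrains the diffraction pattern. Suppose that the equipotential surfaces of a repulsive potential are nowhere tilted by more than an angle $\alpha$, so that $|\nabla_{\mathbf R}V|\le F\tan\alpha$. In (3) take for $A_s$ the two components of $-\nabla_{\mathbf R}V$, with $g=F\tan\alpha$. The outgoing asymptote of $X_s\Psi$ is then $(\mathbf K-\mathbf K_i)_sS\psi$. Choose for $\Phi_s$ the state whose asymptote is this vector multiplied by $(k+k_z)^{-1}$. It contains only energies up to $E$, and the steps leading to (8) give

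$$
\Big\langle\frac{|\mathbf K_f-\mathbf K_i|^2}{k+k_{fz}}\Big\rangle\le\tan^2\!\alpha\,\big(k_{iz}+\langle k_{fz}\rangle\big).
\tag{12}
$$

At normal incidence the numerators in (10) and (12) add up to $k^2-k_{fz}^2$. The sum of the two inequalities is therefore

$$
\frac{\langle k_{fz}\rangle}{k}\ge\frac{1-\eta}{1+\eta},\qquad\eta=\tan^2\!\alpha+\mu .
\tag{13}
$$

Diffraction and phonon emission are thus limited jointly by one parameter. For a static target with diffraction probabilities $P_{\mathbf G}$ and polar angles $\theta_{\mathbf G}$, Eq. (13) becomes

$$
\sum_{\mathbf G}P_{\mathbf G}\cos\theta_{\mathbf G}\ge\cos2\alpha .
\tag{14}
$$

The classical rainbow angle $2\alpha$ thus bounds the mean deflection at every wavelength, with all open and closed channels included. Equality is approached for a sawtooth wall with $\alpha<30^\circ$ and facets much longer than the wavelength.

For a vibrating target, (13) implies $\sum P_{\mathbf G}(1-\cos\theta_{\mathbf G})\le2\eta/(1+\eta)$ for any subset of the elastic peaks, because the omitted terms are nonnegative. Absolute intensities therefore give a lower limit on the slope of any repulsive model that reproduces them, with no Debye-Waller correction required.

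SG also cautioned that modest differences between surface profiles may conceal large differences between intensities. For repulsive walls the largest possible effect can be found exactly. Let $V_0$ and $V_1$ decrease strictly with $z$ from infinity to zero. Suppose that the heights $z_0$ and $z_1$ of their equipotential surfaces differ by at most $\delta$, for all $\mathbf R$, all displacements and all values of the potential. Then, *for $2k\delta\le\pi/2$, the probabilities $p_0$ and $p_1$ of any set of final channels obey*

$$
|p_1-p_0|\le\sin2k\delta .
\tag{15}
$$

To show this, define $V_\epsilon$ by the equipotential heights $(1-\epsilon)z_0+\epsilon z_1$. Implicit differentiation gives $\partial_\epsilon V_\epsilon=(z_1-z_0)F_\epsilon$, so that $|\partial_\epsilon V_\epsilon|\le F_\epsilon\,\delta$. The derivative of the scattering matrix is given by the standard formula

$$
\langle\phi|\partial_\epsilon S_\epsilon|\psi\rangle=-\frac i\hbar\int\langle\Phi(t)|\partial_\epsilon V_\epsilon|\Psi(t)\rangle\,dt,
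$$

where $\Phi$ has the outgoing asymptote $\phi$ and both states evolve with $V_\epsilon$. Only states $\phi$ with energies up to $E$ contribute. Equations (3)–(5) then yield $\|\partial_\epsilon S_\epsilon\psi\|\le2k\delta$.

The unit vectors $S_0\psi$ and $S_1\psi$ are thus joined by a curve of length at most $2k\delta$ on the unit sphere. The modulus $c$ of their overlap is consequently at least $\cos2k\delta$. The expectation values of a projector in two such states differ by at most $(1-c^2)^{1/2}$, which proves (15).

This bound is also optimal. Wide terraces of equal area at heights $\pm d$ have the specular probability $\cos^22kd$ at normal incidence, and the two choices $2kd=\pi/4\pm k\delta$ give equality.

We now include the attractive well, which SG found to be essential for He→Xe/Gr(0001). In Beeby's model [18] the atom is accelerated by a static step and then meets a repulsive wall standing on the flat floor of the well. Its first collision is an instance of the problem already treated. All the above bounds apply to that collision, with $E$ replaced by $E+D$ and the wave vectors taken inside the well.

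For a general well, the attraction may be corrugated, may vibrate and may overlap the wall. The atom can also be trapped and strike the wall repeatedly, so we must keep track of time. Let $P$ be the projector onto total energies up to $E$. We define the number of real phonons emitted during an interval $I$ by

$$
\bar n(I)=\sum_\lambda\|PX_\lambda(I)\Psi\|^2 .
$$

The projector removes virtual components of higher energy that arise from cutting the collision at finite times. It has no effect when $I$ covers the whole collision, in which case $\bar n(I)=\bar n$. Then, *for every potential satisfying (2) and every interval of length $\tau$,*

$$
\bar n(I)\le\sigma^2\Lambda\,\langle\Psi|J(I)|\Psi\rangle\le\sigma^2\Lambda^2,\qquad
\Lambda=\frac{2\gamma\sqrt{2m(E+D)}+(1+\gamma)f_{\rm att}\tau}{\hbar}.
\tag{16}
$$

Indeed, (2), (4) and (5) give $\langle\Phi|J(I)|\Phi\rangle\le\Lambda\|\Phi\|^2$ whenever $P\Phi=\Phi$. Inserting $h_\lambda=1$ and $\Phi_\lambda=PX_\lambda(I)\Psi$ into (7) gives $\bar n(I)^2\le\sigma^2\langle\Psi|J(I)|\Psi\rangle\Lambda\,\bar n(I)$, which is (16).

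The first term of $\Lambda$ contains Beeby's correction, obtained here without a semiclassical approximation. The second limits the additional impulse supplied by the attraction. If the time axis is divided into intervals $I_j$, the triangle inequality gives $\sqrt{\bar n}\le\sum_j\sqrt{\bar n(I_j)}$. A phonon number far above the Beeby-corrected limit therefore requires a long stay in the well, as in trapping or selective adsorption.

At a nonzero temperature $T$ we can bound the EBA Debye-Waller exponent, evaluated with the exact CC states of the corrugated static potential as distorted waves. Let $X_{\lambda-}$ be the operator (6) with the forces taken at $\mathbf u_l=0$ and evolved with the static Hamiltonian, and let $X_{\lambda+}=X_{\lambda-}^\dagger$. Let $P_{\lambda\pm}$ project onto projectile energies up to $E\pm\hbar\omega_\lambda$, and let $\Psi$ now be the static scattering state. With the Bose factors $b_\lambda$, put $w_{\lambda-}=b_\lambda+1$, $w_{\lambda+}=b_\lambda$ and

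$$
2W(I)=\sum_{\lambda,\pm}w_{\lambda\pm}\|P_{\lambda\pm}X_{\lambda\pm}(I)\Psi\|^2 .
$$

For the whole time axis this is the sum of the one-phonon emission and absorption probabilities, which is the EBA exponent $2W$ [3]. Emission terms with $\hbar\omega_\lambda\ge E+D$ vanish and are omitted.

Denote by $\Lambda_{\lambda\pm}$ the value of $\Lambda$ at the energy $E\pm\hbar\omega_\lambda$. The derivation of (7) applies unchanged to the doubled index $s=(\lambda,\pm)$. We choose $h_s=w_s\Lambda_s$ and $\Phi_s=(w_s/\Lambda_s)^{1/2}P_sX_s\Psi$. The left hand side of (7) is then $[2W(I)]^2$, while $\sum_s\langle\Phi_s|J|\Phi_s\rangle\le2W(I)$. Hence $2W(I)\le\sigma_h^2\Lambda$.

It remains to bound the weights. Put $y=\hbar\omega_\lambda/(E+D)$ and assume $k_BT\le2(E+D)$. For $y<1$, the inequalities $\sqrt{1\pm y}\le1\pm y/2$ give

$$
(b_\lambda+1)\sqrt{1-y}+b_\lambda\sqrt{1+y}\le2b_\lambda+1 .
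$$

For $y\ge1$, the relation $b_\lambda\hbar\omega_\lambda\le k_BT$ gives $b_\lambda\sqrt{1+y}\le b_\lambda+1$. In both cases $h_{\lambda-}+h_{\lambda+}\le(2b_\lambda+1)\Lambda$. In terms of the thermal mean square displacement $\sigma_T^2$, which is $\sigma_h^2$ for $h_\lambda=2b_\lambda+1$, we conclude that

$$
2W(I)\le\sigma_T^2\Lambda^2,\qquad\text{and for a repulsive potential}\qquad 2W\le4\gamma^2k^2\sigma_T^2 .
\tag{17}
$$

To apply these results to He→Xe/Gr(0001) we retain the coupling to a flat S-mode. Then $\gamma=1$, $\mu=0.03049$, $k=11.05$ Å$^{-1}$, $\sigma^2=4.975\times10^{-3}$ Å$^2$ and $\bar n=\langle\Delta E\rangle/\hbar\omega$. The resulting limits are listed in Table 1. In the first collision with a lattice at $T=0$, no repulsive wall of any shape or softness can produce more than 2.56 S-phonons on average. At a representative cryogenic temperature of 17 K, the EBA exponent of that collision cannot exceed 3.41. Including corrugation and multiple scattering at the wall can therefore place it at most about one third above the value 2.6 found by SG.

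The bounds are tight enough to detect an error of the EBA itself. For a flat hard wall carried by one Xe oscillator, with $D=0$ and $T=0$, the EBA gives $\bar n=4kk'\sigma^2=2.37$. By (11), the exact value is at most 2.29.

The three corrugation models compared in Ref. [1] have peak-to-peak amplitudes that differ by up to 0.08–0.10 Å. For each pair this means $\delta\ge0.04$ Å and $2k\delta\ge0.88$. Profile errors of this size can change a probability by as much as 0.77. By (15), an accuracy of 0.0045 Å guarantees all probabilities to within 0.1, and this tolerance cannot be relaxed in general.

The size of the additional term in (16) can be illustrated by taking $D=7.4$ meV and $f_{\rm att}=5$ meV/Å. These are representative values, not computed extrema of the full potential. For $\tau=0.5$ ps, during which the atom travels about 9 Å, they give $\bar n(I)\le4.8$. We do not claim that the time dependent term in (16) is optimal. We also stress that the inequalities do not predict individual intensities, and that at $T>0$ they have been proved for the EBA exponent only.

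In summary, we have extended the analysis of Ref. [1] from separate calculations for one system to exact statements about simultaneous multiple scattering and multiphonon excitation. We have shown that: (i) for any repulsive wall coupled to the vertical vibrations of a harmonic lattice at zero temperature, the Baule energy loss and the phonon number $4kk'\sigma^2$ are optimal upper bounds to all orders in the coupling; (ii) for such walls the loss of normal momentum and the sensitivity of the intensities to the profile obey the bounds (13)–(15), irrespective of the number of channels involved; and (iii) an attractive well raises the limit on phonon emission in a given time only through Beeby's shift of the energy and through the impulse of the attractive force, as expressed by (16).

---

[1] A. Šiber and B. Gumhalter, Surf. Sci. 529 (2003) L269.

[2] A.Kh. Khokonov, Z.A. Kokov and B.S. Karamurzov, Surf. Sci. 496 (2002) L13.

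[3] B. Gumhalter, Phys. Rep. 351 (2001) 1.

[4] G. Bracco, P. Cantini, A. Glachant and R. Tatarek, Surf. Sci. 125 (1983) L81.

[5] J.P. Toennies and R. Vollmer, Phys. Rev. B 40 (1989) 3495.

[6] J.M. Hutson and C. Schwartz, J. Chem. Phys. 79 (1983) 5179.

[7] A. Šiber and B. Gumhalter, Phys. Rev. B 71 (2005) 081401; arXiv:cond-mat/0502198.

[8] L.W. Bruch and F.Y. Hansen, J. Chem. Phys. 122 (2005) 114714.

[9] C. Kanitz et al., *Atom diffraction in the strong-coupling regime*, arXiv:2606.31183.

[10] H.J. Lipkin, Ann. Phys. (N.Y.) 9 (1960) 332.

[11] M.E. Flatté and W. Kohn, Phys. Rev. B 43 (1991) 7422.

[12] B. Baule, Ann. Phys. (Leipzig) 44 (1914) 145.

[13] J.H. Weare, J. Chem. Phys. 61 (1974) 2900.

[14] A. Šiber, B. Gumhalter and J.P. Toennies, *Study of energy transfer in helium atom scattering from surfaces*, arXiv:cond-mat/9909421.

[15] C.R. Putnam, *Commutation Properties of Hilbert Space Operators and Related Topics* (Springer, 1967); T. Kato, Studia Math. 31 (1968) 535; R. Lavine, Commun. Math. Phys. 20 (1971) 301.

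[16] S.N. Chandler-Wilde and P. Monk, SIAM J. Math. Anal. 37 (2005) 598; L. Zhu and G. Hu, arXiv:2304.04204.

[17] J.M. Jackson and N.F. Mott, Proc. R. Soc. London A 137 (1932) 703.

[18] J.L. Beeby, J. Phys. C 4 (1971) L359.

| Quantity | Equation | Repulsive wall | First collision in Beeby's model |
|---|---|---|---|
| $\langle\Delta E\rangle$ [meV], all orders, $T=0$ | (11) | 7.33 | 8.18 |
| $\bar n$, all orders, $T=0$ | (11) | 2.29 | 2.56 |
| EBA exponent $2W$, $T=0$ | (17) | 2.44 | 2.72 |
| EBA exponent $2W$, $T=17$ K | (17) | 3.05 | 3.41 |

**Table 1.** Upper bounds, rounded upward, for He atoms of energy 63.8 meV coupled to the 3.2 meV S-mode of a Xe monolayer. The last column uses $D=7.4$ meV. All entries hold for any corrugation and any steepness of the wall.
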